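\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pb}{\overline{p}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\kro}[2]{\genfrac(){}{}{#1}{#2}}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Overpartitions modulo powers of three]
{Overpartitions take every value modulo powers of three with positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
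	We prove that if $M$ is a power of $3$, then the overpartition function lies
	in each residue class modulo $M$ on a set of lower density at least
	$cM^{-13}$, where $c>0$ is absolute.
	For these moduli this settles the overpartition analogue of Newman's
	conjecture in its positive density form, with a bound that is polynomial in
	the modulus.
	We obtain a similar result for $k$-colored overpartitions when
	$k \equiv 1,3 \pmod 8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ denote the partition function.
Newman \cite{newman} conjectured that for all integers $M \geq 1$ and $r$ the
congruence
\[
	p(n) \equiv r \pmod M
\]
has infinitely many solutions.
After work of Ono \cite{ono}, Bruinier and Ono \cite{bruinier-ono}, Ahlgren and
Boylan \cite{ahlgren-boylan} and others, Choi \cite{choi} has recently proved
this for every $M$ prime to $6$.

Much more is expected: Ahlgren and Ono \cite{ahlgren-ono} conjectured that the
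solutions have positive density.
When $r=0$ and $M$ is prime to $6$, congruences on arithmetic progressions give
a positive proportion of solutions.
For the other classes the standard constructions multiply a single index by
squares, and so they only produce sets of density zero.

\medskip

An overpartition of $n$ is a partition of $n$ together with a choice of a subset
of its distinct part sizes \cite{corteel-lovejoy}.
Let $\pb(n)$ be their number and, more generally, let $\pb_k(n)$ count
$k$-tuples of overpartitions of total size $n$.
With $\theta(q) = \sum_{n \in \Z} q^{n^2}$ we have
\begin{equation}
	\label{eqn:gf}
	\sum_{n \geq 0} (-1)^n \, \pb_k(n) \, q^n = \theta^{-k}.
\end{equation}
For odd $k$ this is a weakly holomorphic modular form of half-integral weight,
and the same questions arise for odd $M$.
(The restriction is needed, since $\pb_k(n)$ is even for $n \geq 1$.)
Put
\[
	d_k(r,M) = \liminf_{X \to \infty} \frac1X \,
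	\#\{1 \leq n \leq X \,:\, \pb_k(n) \equiv r \!\!\pmod M\}.
\]
Treneer's congruences \cite{treneer} show that $d_1(0,M) > 0$ when $M$ is an odd
prime power.
For the number of $n \leq X$ with $\pb(n)$ nonzero modulo an odd prime, the
general theorem of Bella\"iche, Green and Soundararajan \cite{bgs} gives the
lower bound $\gg \sqrt X/\log\log X$.

Our main result is that, modulo powers of $3$, every class is attained a
positive proportion of the time.
Moreover, this proportion is at least a fixed power of the value $1/M$ that
equidistribution would give.

\begin{thm}
	\label{thm:main}
	There is an absolute constant $c > 0$ such that, for every power $M$ of $3$
	and every integer $r$,
	\[
		d_1(r,M) \geq c \, M^{-13}.
	\]
	Moreover, $\pb(n) \equiv r \pmod M$ for some $1 \leq n \leq c^{-1} M^{13}$.
\end{thm}

This is the first case of the following theorem.

\begin{thm}
	\label{thm:colored}
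	Let $k \equiv 1,3 \pmod 8$ be a positive integer.
	There are constants $c_k, C_k > 0$ such that, for every power $M$ of $3$ and
	every integer $r$,
	\[
		d_k(r,M) \geq c_k \, M^{-C_k},
	\]
	and $\pb_k(n) \equiv r \pmod M$ for some $1 \leq n \leq c_k^{-1} M^{C_k}$.
	One can take $C_1 = C_3 = 13$.
\end{thm}

Modulo $3$ we can be explicit.
Let $h(-n)$ denote the class number of $\Q(\sqrt{-n})$.

\begin{thm}
	\label{thm:three}
	Let $n > 3$ be squarefree, with $n \not\equiv 2 \pmod 3$.
	Then
	\[
		\pb(n) \equiv
		\begin{cases}
			0 \pmod 3, & n \equiv 3 \pmod 8, \\
			(-1)^{n+1} \, h(-n) \pmod 3, & n \not\equiv 3 \pmod 8.
		\end{cases}
	\]
	The set of $n$ with $3 \nmid \pb(n)$ has lower density at least
	$25/(16\pi^2) > 0.158$.
\end{thm}

The closest earlier work is that of Lovejoy and Osburn \cite{lovejoy-osburn}, who
related $\pb(3n)$ modulo $3$ to sums of five squares and deduced Hecke relations
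modulo $3$.
Ryan, Sirolli, Villegas-Morales and Zheng \cite{rsvz} obtained such relations
modulo $3,5,7$ and $11$ from Eisenstein series of half-integral weight.
The idea of combining an Eisenstein congruence modulo $3$ with the
Davenport--Heilbronn theorem appears in the work of James \cite{james} and Vatsal
\cite{vatsal} on quadratic twists, and Theorem~\ref{thm:three} is a short
application of it.
To reach every class modulo $3^j$ with a polynomial bound we need, in addition,
Hecke relations modulo $3^j$ for all primes $\ell \geq 5$, on a progression whose
modulus is a bounded power of $3^j$.
As far as we know, Theorem~\ref{thm:main} is the first result giving positive
density for the overpartition function in every class to an odd modulus $M > 1$.

We point out the limits of these results.
They concern lower densities, and we do not show that the densities exist.
They say nothing about $p(n)$, about moduli other than powers of $3$, or about
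$k \equiv 5,7 \pmod 8$ (see Remark~\ref{rmk:limits}).

\bigskip

Section~\ref{sect:prelims} collects the facts we use about modular forms, theta
functions and class numbers.
In Section~\ref{sect:eisen} we show that $\theta^{-k}$ converges at a geometric
rate, under iteration of $U(9)$, to a $3$-adic eigenform with Eisenstein
eigenvalues.
The theorems above are proved in Section~\ref{sect:proofs}.

\section{Preliminaries}
\label{sect:prelims}

\subsection*{Half-integral weight modular forms}

Throughout the article $k$ is an odd positive integer, and
$\lambda = -\tfrac{k+1}2$, so that $\theta^{-k}$ has weight $\lambda + \tfrac12$
and level $4$.
For an odd prime $\ell$ we write
\[
	\chi_n(\ell) = \kro{(-1)^\lambda n}{\ell}.
\]
Given $g = \sum_{n \geq 0} a(n) q^n$, we let
\begin{align}
	\nonumber
	g \vert U(m) & = \sum_{n \geq 0} a(mn) \, q^n, \\
	\label{eqn:hecke}
	g \vert T(\ell^2) & = \sum_{n \geq 0}
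	\left( a(\ell^2 n) + \chi_n(\ell) \, \ell^{\lambda-1} a(n)
	+ \ell^{2\lambda-1} a(n/\ell^2) \right) q^n.
\end{align}
For $\ell \geq 5$ the operator $T(\ell^2)$ preserves $\Z_3[[q]]$, and it commutes
with $U(9)$ because $\chi_{9n}(\ell) = \chi_n(\ell)$.
We will also use the rule
\begin{equation}
	\label{eqn:UV}
	\left(f(q^m) \cdot g\right) \vert U(m) = f \cdot \left(g \vert U(m)\right).
\end{equation}
Congruences between power series are meant coefficientwise.
A sequence in $\Z_3[[q]]$ converges if it is eventually constant modulo each
power of $3$.

Let $q = e^{2\pi i z}$.
On weakly holomorphic forms of weight $-k/2$, level $4$ and trivial character,
\eqref{eqn:hecke} is Shimura's Hecke operator \cite{shimura}.
It preserves this space, and it commutes with the Fricke involution
\[
	(g \vert W)(z) = (-2iz)^{k/2} \, g(-1/4z).
\]
The latter is an identity between double cosets, so it does not require
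holomorphy at the cusps; see \cite[Ch. 5]{wang-pei}.
The transformation law of $\theta$ says that $\theta^{-k} \vert W = \theta^{-k}$.

\subsection*{Theta functions}

Write $\theta_d = \theta(q^d)$, and let
\[
	\rho = \theta - \theta_9, \qquad
	\xi = \frac{\theta_9}{\theta}, \qquad
	\sigma = \frac{\theta_3^4}{\theta^4}.
\]
All exponents occurring in $\rho$ are congruent to $1$ modulo $3$.
Both $\xi$ and $\sigma$ lie in $1 + q\Z[[q]]$, and both are congruent to
$\theta^8$ modulo $3$.

Ramanujan's identity \cite[Ch. 20, Entry 1(iii)]{berndt} states that
$\theta_3^4 = \theta_9 \, (\theta_9^3 + \rho^3)$.
Dividing by $\theta^4$, and using that $\sigma(q^3) = \xi^4/\sigma$, we get
\begin{equation}
	\label{eqn:modeq}
	\sigma = \xi \, (1 - 3\xi + 3\xi^2), \qquad
	\xi^3 = \sigma(q^3) \, (1 - 3\xi + 3\xi^2).
\end{equation}

Let $\alpha = 1 - \theta(-q)^4/\theta^4$.
This function generates the function field of $X_0(4)$, its only pole is at the
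cusp $1/2$, and $\alpha(-1/4z) = 1 - \alpha(z)$.
We let
\[
	J = \alpha(1-\alpha)/16 \quad \in q + q^2\Z[[q]].
\]
In terms of the multiplier $m = \theta^2/\theta_3^2$, the modular equation of
degree $3$ \cite[Ch. 19, Sect. 5]{berndt} gives
\[
	\alpha = \frac{(m-1)(3+m)^3}{16m^3}, \qquad
	1 - \alpha = \frac{(m+1)(3-m)^3}{16m^3}.
\]
Since $m^2 = 1/\sigma$, it follows that
\begin{equation}
	\label{eqn:J}
	J = \frac{(1-\sigma)(9\sigma-1)^3}{2^{12} \, \sigma}.
\end{equation}

\begin{lemma}
	\label{lem:polynomial}
	Let $\ell \geq 5$ be prime.
	Then $\theta^{-k} \vert T(\ell^2) = \theta^{-k} P(J)$ for a polynomial $P$
	with coefficients in $\Z[1/\ell]$ and with $P(0) = 1 + \ell^{2\lambda-1}$.
\end{lemma}

\begin{proof}
	The function $\theta^k \cdot (\theta^{-k} \vert T(\ell^2))$ is invariant
	under $\Gamma_0(4)$ and under $z \mapsto -1/4z$.
	It is holomorphic on the upper half-plane and at $\infty$, hence also at $0$.
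	Thus it is a polynomial in $\alpha$ which is invariant under
	$\alpha \mapsto 1-\alpha$, that is, a polynomial in $J$.
	By \eqref{eqn:hecke}, its $q$-expansion has coefficients in $\Z[1/\ell]$ and
	constant term $1 + \ell^{2\lambda-1}$.
	The lemma follows, since $J \in q + q^2\Z[[q]]$.
\end{proof}

\subsection*{Class numbers}

Write $\theta^s = \sum_{n \geq 0} r_s(n) q^n$.

\begin{prop}
	\label{prop:seven}
	Let $n > 3$ be squarefree, and let $\psi$ be the quadratic character of
	$\Q(\sqrt{-n})$.
	If $n \equiv 3 \pmod 8$, then $3 \mid r_7(n)$.
	Otherwise,
	\[
		r_7(n) \equiv (\psi(3) - 1) \, h(-n) \pmod 3.
	\]
\end{prop}

\begin{proof}
	Let $\calH = \sum H(3,n) q^n = -\tfrac1{252} - \tfrac29 q^3 - \tfrac12 q^4
	+ \cdots$ be Cohen's Eisenstein series of weight $7/2$ and level $4$
	\cite{cohen}.
	A form of this weight and level is determined by its coefficients of $q^0$
	and $q^1$.
	Comparing them we get
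	\[
		\theta^7 = -28 \, \calH \vert U(4) - 224 \, \calH.
	\]
	If $n \equiv 1,2 \pmod 4$, then $H(3,n) = 0$ and $H(3,4n) = L(-2,\psi)$.
	If $n \equiv 3 \pmod 4$, then $H(3,n) = L(-2,\psi)$ and
	$H(3,4n) = (33 - 4\psi(2)) L(-2,\psi)$.
	Hence $r_7(n) = -\kappa \, L(-2,\psi)$, where
	\[
		\kappa =
		\begin{cases}
			28, & n \equiv 1,2 \pmod 4, \\
			1260, & n \equiv 3 \pmod 8, \\
			1036, & n \equiv 7 \pmod 8.
		\end{cases}
	\]
	These numbers are congruent to $1$, $0$ and $1$ modulo $3$.

	Let $\omega$ be the quadratic character modulo $3$.
	The character $\psi\omega$ is nontrivial, and its conductor is not divisible
	by $9$.
	By \cite[Thm. 5.11 and Coro. 5.13]{washington} the values
	\[
		L_3(-2,\psi\omega) = (1 - 9\psi(3)) \, L(-2,\psi), \qquad
		L_3(0,\psi\omega) = (1 - \psi(3)) \, h(-n)
	\]
	of its $3$-adic $L$-function are therefore $3$-integral and congruent modulo
	$3$.
	This gives the result.
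\end{proof}

Nakagawa and Horie \cite{nakagawa-horie} extended the theorem of Davenport and
Heilbronn \cite{davenport-heilbronn} to arithmetic progressions.
We need the following special case.

\begin{thm}
	\label{thm:NH}
	Fix a residue class modulo $144$, or a residue class modulo $720$ which is
	prime to $5$, that contains a negative fundamental discriminant.
	Then the average size of the $3$-torsion of the class group, over the
	negative fundamental discriminants in that class ordered by absolute value,
	equals $2$.
\end{thm}

The $3$-torsion has size at least $3$ when it is nontrivial.
So the discriminants with class number prime to $3$ have relative lower density
at least $1/2$ in each such class.

\section{A $3$-adic eigenform with Eisenstein eigenvalues}
\label{sect:eisen}

Let $i_0 = \lceil k/8 \rceil$, and let $e = 8i_0 - k \in \{1,3,5,7\}$.
Consider the map
\[
	\tau : \Z \to \Z, \qquad \tau(i) = \lceil (i+k)/9 \rceil.
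\]
We have $\tau(i_0 + d) = i_0 + \lceil (d-e)/9 \rceil$.
Hence $\tau(i_0) = i_0$, and $|\tau(i) - i_0| < |i - i_0|$ for $i \neq i_0$.
In particular, every orbit of $\tau$ reaches $i_0$.
We let $N$ be the least positive integer such that
\begin{equation}
	\label{eqn:N}
	\tau^N(i) = i_0 \quad \text{for } 0 \leq i \leq i_0 + 2.
\end{equation}
For $k = 1$ and $k = 3$ we have $i_0 = 1$ and $N = 1$.

The goal of this section is to prove the following result.

\begin{prop}
	\label{prop:limit}
	The sequence $\theta^{-k} \vert U(9^n)$ converges to a series
	$\calE \in \Z_3[[q]]$ with the following properties.
	\begin{enumerate}
		\item[(a)] $\calE \equiv \theta^{-k} \vert U(9^{Nj}) \pmod{3^j}$ for
			every $j \geq 1$.
		\item[(b)] $\calE \equiv \theta^e \pmod 3$.
		\item[(c)] $\calE \vert T(\ell^2) = (1 + \ell^{2\lambda-1}) \, \calE$
			for every prime $\ell \geq 5$.
	\end{enumerate}
\end{prop}

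We follow the method of modular equations of Watson \cite{watson}.
The function $\xi$ (with $q$ replaced by $-q$) and its modular equation were
used in this way by Chern and Tang \cite{chern-tang} to prove internal
congruences modulo powers of $3$.
For the behavior of $p(n)$ under iterated $U$-operators, see \cite{fko}.

\medskip

For $h \in \Z_3[[q]]$ let $Lh = (\xi^k h) \vert U(9)$.
The operator $L$ preserves constant terms.
Since $\theta^{-k} = \theta_9^{-k} \xi^k$, by \eqref{eqn:UV} we have
\begin{equation}
	\label{eqn:L}
	(\theta^{-k} h) \vert U(9) = \theta^{-k} \cdot Lh.
\end{equation}

Let $\calR \subseteq \Z_3[[q]]$ be the ring of sums $\sum_{i \in \Z} c_i \xi^i$
with $c_i \in \Z_3$ and $c_i \to 0$ as $|i| \to \infty$.
The series $\xi = 1 - 2q + \cdots$ is not constant modulo $3$, so its powers are
linearly independent over $\F_3$.
Thus such a sum is divisible by $3$ if and only if every $c_i$ is.
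It follows that $\calR$ is closed under limits, and that
\begin{equation}
	\label{eqn:saturated}
	\calR \cap 3\Z_3[[q]] = 3\calR.
\end{equation}
By \eqref{eqn:modeq} we see that $\sigma$ is a unit in $\calR$.
Then $J \in \calR$, by \eqref{eqn:J}.

For $I \in \Z$ we let
\[
	\calO_I = \Big\{ \sum_{i \geq 0} c_i \xi^i \in \Z[\xi] \,:\,
	\val_3(c_i) \geq \tfrac{i-I}2 \text{ for every } i \Big\}.
\]
These groups increase with $I$, and they satisfy
\begin{equation}
	\label{eqn:O}
	\calO_I \, \calO_{I'} \subseteq \calO_{I+I'}, \qquad
	\calO_I \cap 3\Z[\xi] = 3\calO_{I+2}, \qquad
	\xi, \sigma \in \calO_1.
\end{equation}

\begin{lemma}
	\label{lem:L}
	We have $L\calR \subseteq \calR$.
	Moreover, for all integers $i$ and $I$,
	\[
		L\xi^i \equiv \xi^{\tau(i)} \pmod 3, \qquad
		L\calO_I \subseteq \calO_{\tau(I)}.
	\]
\end{lemma}

\begin{proof}
	Let $u_i = \xi^i \vert U(3)$.
	We have $\xi^{-1} = 1 + \rho/\theta_9$, and the exponents occurring in
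	$\rho/\theta_9$ are congruent to $1$ modulo $3$.
	Hence $u_0 = u_{-1} = u_{-2} = 1$.
	Multiplying the second equation in \eqref{eqn:modeq} by $\xi^{i-3}$ and using
	\eqref{eqn:UV}, we get
	\begin{equation}
		\label{eqn:rec}
		u_i = \sigma \, (u_{i-3} - 3u_{i-2} + 3u_{i-1}), \qquad i \in \Z.
	\end{equation}
	This recurrence can be run in both directions.
	It shows that $u_i \in \Z[\sigma,\sigma^{-1}] \subseteq \calR$ and that
	$u_i \equiv \xi^{\lceil i/3 \rceil} \pmod 3$, for every $i$.
	Since $\lceil \lceil a/3 \rceil/3 \rceil = \lceil a/9 \rceil$, the first two
	claims follow.

	By \eqref{eqn:O}, \eqref{eqn:rec} and induction,
	$u_i \in \calO_{\lceil i/3 \rceil}$ for $i \geq -2$.
	Now let $c_i \xi^i \in \calO_I$.
	If $i \leq I$, then $c_i u_i \in \calO_{\lceil I/3 \rceil}$.
	If $i > I$, then $2\val_3(c_i) \geq i - I$, and so
	\[
		c_i u_i \in \calO_{\lceil i/3 \rceil - (i-I)}
		\subseteq \calO_{\lceil I/3 \rceil}.
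	\]
	Thus $U(3)$ maps $\calO_I$ into $\calO_{\lceil I/3 \rceil}$.
	Since $\xi^k \calO_I \subseteq \calO_{I+k}$, this proves the last claim.
\end{proof}

\begin{lemma}
	\label{lem:contraction}
	Let $h \in \calR$ be a series whose $q$-expansion has constant term $0$.
	Then $L^n h \to 0$.
	If moreover $h \in \calO_{i_0+2}$, then $L^n h \equiv 0 \pmod{3^j}$ for
	$n \geq Nj$.
\end{lemma}

\begin{proof}
	Write $h = \sum c_i \xi^i$, so that $\sum c_i = 0$.
	Only finitely many $c_i$ are prime to $3$.
	If $\tau^n$ sends all the corresponding indices to $i_0$, then
	Lemma~\ref{lem:L} gives
	\begin{equation}
		\label{eqn:killed}
		L^n h \equiv \Big(\sum_i c_i\Big) \, \xi^{i_0} \equiv 0 \pmod 3.
	\end{equation}
	By \eqref{eqn:saturated} we have $L^n h = 3h'$, where $h' \in \calR$ has
	constant term $0$.
	Repeating the argument we obtain the first claim.

	Assume now that $h \in \calO_{i_0+2}$.
	Then $c_i$ can be prime to $3$ only when $0 \leq i \leq i_0+2$, so by
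	\eqref{eqn:N} the congruence \eqref{eqn:killed} holds with $n = N$.
	Furthermore, $L^N h \in \calO_{i_0}$ by Lemma~\ref{lem:L} and \eqref{eqn:N}.
	Hence, by \eqref{eqn:O},
	\[
		L^N h \in \calO_{i_0} \cap 3\Z[\xi] = 3\calO_{i_0+2}.
	\]
	The second claim follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
	By \eqref{eqn:L} we have $\theta^{-k} \vert U(9^n) = \theta^{-k} \cdot L^n 1$.
	Both $1$ and $L1$ belong to $\calO_{i_0}$ and have constant term $1$.
	Applying Lemma~\ref{lem:contraction} to their difference, we get
	$L^{n+1} 1 \equiv L^n 1 \pmod{3^j}$ for $n \geq Nj$.
	This proves the convergence, as well as (a).

	For large $n$ we have $L^n 1 \equiv \xi^{i_0} \equiv \theta^{8i_0} \pmod 3$,
	which gives (b).

	Finally, let $P$ be as in Lemma~\ref{lem:polynomial}.
	Since $T(\ell^2)$ commutes with $U(9)$,
	\[
		\left(\theta^{-k} \vert U(9^n)\right) \vert T(\ell^2)
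		= P(0) \, \theta^{-k} \vert U(9^n)
		+ \theta^{-k} \cdot L^n \left(P(J) - P(0)\right).
	\]
	The series $P(J) - P(0)$ belongs to $\calR$ and has constant term $0$.
	So the last summand tends to $0$ by Lemma~\ref{lem:contraction}, and (c)
	follows by letting $n \to \infty$.
\end{proof}

\section{Proofs}
\label{sect:proofs}

We begin with the results modulo $3$.

\begin{lemma}
	\label{lem:dissection}
	For every $n \geq 0$ we have $r_5(3n) \equiv r_7(n) \pmod 3$, and
	\[
		(-1)^n \, \pb(n) \equiv
		\begin{cases}
			r_7(n) \pmod 3, & n \equiv 0 \pmod 3, \\
			-r_7(n) \pmod 3, & n \equiv 1 \pmod 3.
		\end{cases}
	\]
\end{lemma}

\begin{proof}
	In $\F_3[[q]]$ we have $\theta = \theta^9 + \rho$.
	Therefore
	\begin{align*}
		\theta^{-1} & = \theta^{-3} (\theta^9+\rho)^2
			= \theta^{15} - \theta^6 \rho + \theta^{-3} \rho^2, \\
		\theta^5 & = \theta^3 (\theta^9+\rho)^2
			= \theta^{21} - \theta^{12} \rho + \theta^3 \rho^2, \\
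		\theta^7 & = \theta^6 (\theta^9+\rho) = \theta^{15} + \theta^6 \rho.
	\end{align*}
	Since $\theta^3 = \theta(q^3)$, the term containing $\rho^i$ collects
	the exponents congruent to $i$ modulo $3$.
	The lemma follows by comparing terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
	In the notation of Proposition~\ref{prop:seven}, we have $\psi(3) = 0$ when
	$3 \mid n$, and $\psi(3) = -1$ when $n \equiv 1 \pmod 3$.
	So the congruence follows from that proposition and
	Lemma~\ref{lem:dissection}.

	The squarefree $n$ with $n \not\equiv 2 \pmod 3$ and $n \not\equiv 3 \pmod 8$
	have density
	\[
		\frac6{\pi^2} \cdot \frac58 \cdot \frac56 = \frac{25}{8\pi^2}.
	\]
	We split them according to the class modulo $144$ of the discriminant of
	$\Q(\sqrt{-n})$.
	By Theorem~\ref{thm:NH}, those with $3 \nmid h(-n)$ have relative lower
	density at least $1/2$ in each class.
\end{proof}

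From here on we assume that $k \equiv 1,3 \pmod 8$, so that $e = 7$ or $e = 5$,
respectively.
We write $\calE = \sum_{n \geq 0} b(n) q^n$.
For $\epsilon \in \{\pm1\}$ and $x \in \Z_3^\times$ we let
\[
	\mu_\epsilon(x) = 1 + x^{2\lambda-1} - \epsilon \, x^{\lambda-1}.
\]
By Proposition~\ref{prop:limit} (c) and \eqref{eqn:hecke}, for every prime
$\ell \geq 5$ we have
\begin{equation}
	\label{eqn:multiplier}
	b(\ell^2 n) = \mu_\epsilon(\ell) \, b(n)
	\quad \text{whenever } \chi_n(\ell) = \epsilon.
\end{equation}

\begin{lemma}
	\label{lem:hensel}
	Let $t$ be an integer with $t \not\equiv 1 \pmod 3$.
	Then there are $\epsilon_t \in \{\pm1\}$ and $x_t \in \Z_3^\times$ such that
	$\mu_{\epsilon_t}(x_t) = t$.
\end{lemma}

\begin{proof}
	For $\epsilon = -1$ we have $\mu_\epsilon(1) = 3$ and
	$\mu_\epsilon'(1) = 3\lambda - 2$.
	For $\epsilon = (-1)^{\lambda-1}$ we have $\mu_\epsilon(-1) = -1$ and
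	$\mu_\epsilon'(-1) = 3\lambda - 2$.
	As $3\lambda-2$ is prime to $3$, Hensel's lemma gives the result.
\end{proof}

\begin{lemma}
	\label{lem:seeds}
	There is a set $\calN$ of even squarefree positive integers, of positive
	lower density, such that for every $n \in \calN$
	\[
		b(25n) \equiv -b(n) \not\equiv 0 \pmod 3.
	\]
\end{lemma}

\begin{proof}
	Let $s = 1$ if $e = 7$, and let $s = 3$ if $e = 5$.
	Let $\calN$ consist of the integers $n = sn'$, where $n'$ is positive and
	squarefree and
	\[
		n' \equiv 10 \pmod{12}, \qquad
		\chi_{sn'}(5) = (-1)^{\lambda-1}, \qquad
		3 \nmid h(-n').
	\]
	This set has positive lower density by Theorem~\ref{thm:NH}.
	For $n \in \calN$, Proposition~\ref{prop:limit} (b),
	Lemma~\ref{lem:dissection} and Proposition~\ref{prop:seven} give
	\[
		b(n) \equiv r_7(n') \equiv h(-n') \not\equiv 0 \pmod 3.
	\]
	Finally, for $\epsilon = (-1)^{\lambda-1}$ we have
	$\mu_\epsilon(5) \equiv \mu_\epsilon(-1) = -1 \pmod 3$, and we conclude by
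	\eqref{eqn:multiplier}.
\end{proof}

The next result moves a coefficient of $\calE$ to any prescribed residue class.

\begin{prop}
	\label{prop:move}
	Let $M = 3^j$ with $j \geq 1$, let $r \in \Z$, and let $n \in \calN$.
	There are $w \in \{1,25\}$ and $0 \leq t < M$, with $t \not\equiv 1 \pmod 3$,
	such that
	\[
		\pb_k\left(M^{2N} \ell^2 w n\right) \equiv r \pmod M
	\]
	for every prime $\ell \geq 7$ with $\ell \equiv x_t \pmod M$ and
	$\chi_n(\ell) = \epsilon_t$.
\end{prop}

\begin{proof}
	By Lemma~\ref{lem:seeds} we can choose $w$ so that
	$r/b(wn) \not\equiv 1 \pmod 3$.
	Let $t \equiv r/b(wn) \pmod M$.
	For $\ell$ as in the statement we have $\chi_{wn}(\ell) = \epsilon_t$, so
	\eqref{eqn:multiplier} gives
	\[
		b(\ell^2 w n) \equiv t \, b(wn) \equiv r \pmod M.
	\]
	Since $n$ is even and $9^{Nj} = M^{2N}$, the result follows from
	Proposition~\ref{prop:limit} (a) and \eqref{eqn:gf}.
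\end{proof}

We use Linnik's theorem in the form proved by Xylouris \cite{xylouris}: every
reduced residue class modulo $Q$ contains a prime $\ell \ll Q^{5.2}$.
Below, implied constants may depend on $k$, but not on $M$ or $r$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:colored}]
	We show that one can take $C_k = 2N + 11$, which equals $13$ for $k = 1,3$.
	It suffices to consider large $M$, since a congruence modulo a power of $3$
	implies the same congruence modulo the smaller powers.

	Let $T$ be the least power of $3$ with $T \geq 4\log M$.
	For each $0 \leq t < M$ with $t \not\equiv 1 \pmod 3$, the class of $x_t$
	modulo $M$ splits into $T$ reduced classes modulo $MT$.
	We take the least prime in each of them, and discard $2$ and $5$ if they
	occur.
	This gives a set $\calP_t$ of at least $T-2$ primes $\ell \geq 7$, all
	satisfying
	\[
		\ell \equiv x_t \pmod M, \qquad \ell^2 \ll (MT)^{10.4} \ll M^{11}.
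	\]

	Call an integer $n$ \emph{good} if for every such $t$ there is
	$\ell \in \calP_t$ with $\chi_n(\ell) = \epsilon_t$.
	For a single $\ell \geq 7$, this equality holds on a proportion
	$\tfrac{\ell-1}{2\ell} \geq \tfrac37$ of the classes modulo $\ell$.
	By the Chinese remainder theorem, the integers that are not good form a
	periodic set of density at most
	\[
		M \, (4/7)^{T-2} \ll M^{-1}.
	\]
	Let $\delta > 0$ be the lower density of $\calN$, which does not depend on
	$M$.
	For large $M$, the good elements of $\calN$ then have lower density at least
	$\delta/2$.

	Given a good $n \in \calN$, Proposition~\ref{prop:move} yields an integer
	\[
		\nu(n) = M^{2N} \ell^2 w n \ll M^{2N+11} \, n
	\]
	with $\pb_k(\nu(n)) \equiv r \pmod M$.
	The map $\nu$ is injective, because $n$ is the squarefree part of $\nu(n)$.
	Hence $d_k(r,M) \gg M^{-2N-11}$.

	To bound the least solution, fix $n \in \calN$, and let $w$ and $t$ be as in
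	Proposition~\ref{prop:move}.
	As $n$ is even and squarefree, we can prescribe $\chi_n(\ell)$ by choosing
	$\ell$ modulo $8$, after fixing it modulo $M$ and modulo the odd primes
	dividing $5n$.
	So the conditions on $\ell$ in that proposition hold for all primes in some
	reduced class modulo $20nM$.
	This class contains a prime $\ell \ll M^{5.2}$, which gives a solution of
	size $\ll M^{2N+11}$.
\end{proof}

\begin{rmk}
	\label{rmk:limits}
	Proposition~\ref{prop:limit} holds for every odd $k \geq 1$.
	However, for $k \equiv 5,7 \pmod 8$ it gives $\calE \equiv \theta(q^3)$ or
	$\calE \equiv \theta(q)$ modulo $3$.
	The coefficients of $\calE$ prime to $3$ then have density zero, and the
	argument above does not apply.
\end{rmk}

\end{document}
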